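# The local structure of toroidal spherical varieties in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local structure theorem for all toroidal spherical varieties in characteristic $p\ge5$, allowing non-reduced stabilizers. It follows that their orbit closures are normal, a question left open by Knop, and that every spherical variety has an equivariant resolution of singularities. Counterexamples show that normality fails for $p=2$ and $p=3$. For $p\ge5$ we also complete Knop's theorem on localization at $\Sigma$, determining the whole $p$-spherical system of every orbit, and we bound the denominators in such a system.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. Let $G$ be connected reductive, with Borel subgroup $B=TU$, simple roots $S$ and root subgroups $U_\beta$. Subgroups and stabilizers are scheme-theoretic. For a power $q$ of $p$, let $\Gamma[q]$ be the kernel of the $q$-Frobenius of a group $\Gamma$, and put $\Gamma[\infty]=\Gamma$.

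Let $O=G/H$ be spherical, with open $B$-orbit $O^\circ$. We follow the terminology of [K14].

* $\Xi$ is the lattice of weights $\chi$ of rational $B$-eigenfunctions $f_\chi$.
* $\mathcal V\subseteq\operatorname{Hom}(\Xi,\mathbb Q)$ is the cone of invariant valuations. The set $\Sigma$ of spherical roots consists of the primitive elements of $\mathbb ZS\cap\Xi[1/p]$ on the extremal rays of $-\mathcal V^\vee$.
* A *color* is a $B$-stable prime divisor $D\subset O$. We put $\delta_D(\chi)=v_D(f_\chi)$.
* A simple root $\alpha$ *moves* $D$ if the minimal parabolic $P_\alpha$ does not stabilize $D$. Then $P_\alpha\times^BD\to O$ has finite degree $d_{D,\alpha}$ and inseparable degree $q_{D,\alpha}$, with $d_{D,\alpha}/q_{D,\alpha}\in\{1,2\}$. Otherwise we put $d_{D,\alpha}=0$.
* $S^{(p)}$ and $S^{(a)}$ are the sets of simple roots moving no color and two colors, respectively. Every other simple root moves one color. Colors moved by $S^{(a)}$ have *type* $(a)$.

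Let $P=P_uL\supseteq B$ be the parabolic attached to $S^{(p)}$. A normal embedding $X$ of $O$ is *toroidal* if no closure of a color contains a $G$-orbit. Such embeddings correspond to fans in $\mathcal V$. Let $X^\circ$ be the complement of the closures of the colors.

### Previous results

In characteristic $0$, the local structure theorem [BLV, BP] says that $X^\circ\cong P_u\times Z$ with $Z$ toric. In characteristic $p$ this is known for group embeddings [St, Ri], for symmetric spaces with $p\neq2$ [DS], and for reductions modulo large primes [BI]. Tange [Ta] takes it as a hypothesis and treats a class closed under parabolic induction. For arbitrary $O$, the available result gives only a finite morphism from such a product [K93, 1.2].

For an orbit $Y\subseteq X$ with cone $\mathcal C_Y$, put $V=\mathcal C_Y^\perp\subseteq\Xi\otimes\mathbb Q$. Knop's localization theorem [K14, 5.3, 6.1] gives, for $p\ne2$,
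$$\Sigma(Y)=\Sigma\cap V,\qquad S^{(p)}(Y)=S^{(p)},\qquad S^{(a)}(Y)=S^{(a)}\cap V.\tag{1}$$
It determines $\Xi(Y)$ only after inverting $p$, and the functionals of the colors of $Y$ only up to powers of $p$. Knop leaves open the degrees $q_{E,\alpha}$ of $Y$ and the normality of $\overline Y$. In non-toroidal embeddings normality fails for every $p$, by an example of Brion [Ta, §1].

### New results

For $\alpha\in S$ and for a positive root $\beta$, put
$$q_\alpha=\min\{q_{D,\alpha}:\alpha\text{ moves }D\},\qquad q_\beta=\min_{\alpha\in\operatorname{supp}\beta}q_\alpha,$$
with $q_\alpha=\infty$ for $\alpha\in S^{(p)}$. Define
$$K=\prod_{U_\beta\subseteq P_u}U_\beta[q_\beta].$$
For $p\ge5$ this is an infinitesimal subgroup of $P_u$. Subgroups of this shape occur in Wenzel's classification of parabolic subgroup schemes [We].

**Theorem A.** *Let $p\ge5$. There is a point $x\in O^\circ$, fixed by $K$ and by $[L,L]$, with the following property. For every toroidal embedding $X$ of $O$, the closure $Z$ of $Tx$ in $X^\circ$ is the normal toric variety with character lattice $\Xi$ and the fan of $X$, and the action map*
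$$P_u/K\times Z\longrightarrow X^\circ$$
*is an isomorphism.*

In particular, the characteristic $0$ statement holds verbatim if and only if $q_\alpha=1$ for all $\alpha\notin S^{(p)}$.

**Corollary B.** *Let $p\ge5$. All orbit closures in a toroidal spherical variety are normal and Cohen–Macaulay. A toroidal variety is smooth if and only if its fan is regular. Every spherical variety has an equivariant resolution of singularities by a toroidal variety with simple normal crossing boundary.*

**Theorem C (localization at $\Sigma$).** *Let $p\ge5$, and let $Y$ and $V$ be as above.*

1. *$\Xi(Y)=\Xi\cap V$, and $q_\alpha(Y)=q_\alpha$ for all $\alpha\in S$.*
2. *There is a bijection $D\mapsto E$ from the colors of $O$ moved by $S^{(a)}\cap V$ to the colors of $Y$ of type $(a)$. It satisfies $E\subseteq\overline D$, $\delta_E=\delta_D|_V$, and $d_{E,\alpha}=d_{D,\alpha}$ for all $\alpha\in S^{(a)}\cap V$.*

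*Together with* (1), *this determines the $p$-spherical system of $Y$, in the sense of* [K14, §7], *from that of $O$.*

**Theorem D.**

1. *Let $p$ be arbitrary. If $D$ has type $(a)$, $\sigma\in\Sigma$ and $\delta_D(\sigma)>0$, then $\sigma\in S^{(a)}$ and $\sigma$ moves $D$.*
2. *Let $p\ge5$ and $\sigma\in\Sigma$. Let $Q_\sigma$ be the largest $q_{D,\alpha}$ with $\alpha\in\operatorname{supp}\sigma$. Then $Q_\sigma\sigma\in\Xi$. In particular $Q_\sigma\delta_D(\sigma)\in\mathbb Z$ for every color $D$.*

Part 1 removes the "neighbor" hypothesis from [K14, 6.5]. It is new for $p=2$; for $p\neq2$ it was obtained through the rank one classification [K14b]. A bound on denominators, as in part 2, is announced in [K14, §6] without statement or proof.

**Theorem E.** *Let $p\ge5$. Let $H_1,H_2\subseteq G$ be spherical with the same reduced subgroup, so that their colors are identified. If $G/H_1$ and $G/H_2$ have the same $\Xi$ and the same $q_{D,\alpha}$, then $H_1=H_2$.*

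For parabolic and horospherical subgroups this follows from the classifications in [We] and [MT].

**Theorem F.** *For $p=2$ and for $p=3$ there is a toroidal spherical variety with a regular fan and a non-normal $G$-stable prime divisor. Theorem E also fails in these characteristics.*

We do not decide whether the $p$-spherical system determines the reduced subgroup. The examples in Theorem F have non-reduced generic stabilizers.

## 2. Preliminaries

Passing to a central cover, we assume that the derived group $G'$ is simply connected. Levi subgroups inherit this property. Every line bundle on a normal $G$-variety is then linearizable [Br]. We write $e_\beta$ for root vectors and $G_\alpha\cong\mathrm{SL}_2$ for the group generated by $U_{\pm\alpha}$. If $p\ge5$ and $\beta+\gamma$ is a root, then $[e_\beta,e_\gamma]\neq0$.

**Embeddings.** We use the following facts from [K91]. The cone $\mathcal V$ is finitely generated and contains the image of the antidominant chamber. If $H$ contains a maximal unipotent subgroup, then $\Sigma=\varnothing$.

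A strictly convex polyhedral cone $\mathcal C\subseteq\mathcal V$ defines a toroidal embedding $X(\mathcal C)$ with one closed orbit. This orbit is complete if $\mathcal C$ has full dimension. The chart $X_{\mathcal C}=X(\mathcal C)^\circ$ is affine and meets the closed orbit in its open $B$-orbit. Moreover
$$k[X_{\mathcal C}]=\{f\in k[O^\circ]: v(f)\ge0\text{ for all }v\in\mathcal C\},\tag{2}$$
and it suffices to test the extremal rays. Put
$$Z_{\mathcal C}=\operatorname{Spec}k[X_{\mathcal C}]^U=\operatorname{Spec}k[\Xi\cap\mathcal C^\vee].$$

**Degrees.** Fix $x\in O^\circ$. By equivariance, $P_\alpha\times^BD\to O$ is finite and flat over $P_\alpha x$. So $d_{D,\alpha}$ is the degree of its fibre, the divisor
$$D_x=\{gB: g^{-1}x\in D\}\subset P_\alpha/B\cong\mathbb P^1.$$
The next lemma is the computation behind [K14, 2.3].

**Lemma 2.1.** *If $s\ne0$ is a rational $B$-eigensection of weight $\omega$ of a linearized line bundle on $O$, then*
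$$\langle\omega,\alpha^\vee\rangle=\sum_Dv_D(s)\,d_{D,\alpha}.$$
*In particular, if $q_\alpha>1$, then $p$ divides $\langle\omega,\alpha^\vee\rangle$.*

*Proof.* The function $F(g)=(gs)(x)$ on $P_\alpha$ satisfies $F(gb)=\omega(b)F(g)$. It is therefore a rational section of a line bundle of degree $\langle\omega,\alpha^\vee\rangle$ on $P_\alpha/B$. Its divisor is $\sum v_D(s)D_x$. ∎

**Quotients.** For $I\subseteq S$, let $P_I=R_IL_I$ be the standard parabolic, with unipotent radical $R_I$. For a central subtorus $C$ of $L_I$, put
$$O_{I,C}=P_I/R_IC(P_I)_x,\qquad O_I=O_{I,1}.$$
These are spherical homogeneous $L_I$-varieties.

**Lemma 2.2.** *We have $\Xi(O_{I,C})=\{\chi\in\Xi:\chi|_C=1\}$. The colors of $O_{I,C}$ correspond bijectively to the colors of $O$ moved by $I$. This correspondence restricts the $\delta_D$ and preserves the $d_{D,\alpha}$ for $\alpha\in I$.*

*Proof.* The first claim is clear. The map $P_Ix\to O_{I,C}$ is flat, and its fibres are homogeneous under the smooth connected group $R_IC\subseteq B$. So it is smooth with irreducible fibres and induces a bijection on $B$-orbits. A color meets $P_Ix$ exactly when it is not $P_I$-stable. By smoothness, colors pull back with multiplicity one. Hence orders of vanishing and the divisors $D_x$ are preserved. ∎

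Let $M=\bigcap_{\chi\in\Xi}\ker\chi\subseteq T$.

**Lemma 2.3.** *$M$ fixes a point of $O^\circ$.*

*Proof.* A character of $B$ lies in $\Xi$ exactly when it is trivial on $B_x$. So $B_x$ has image $M$ in $B/U$. Over an algebraically closed field, an extension of a diagonalizable group by a unipotent group splits [DG, IV, §2, 3.5]. The resulting section of $U\rtimes M\to M$ is $U(k)$-conjugate to the standard one. Indeed, $U$ is filtered by linear representations of $M$, and these have no $H^1$. ∎

**Untwisting.** Put $\bar L_I=L_I/L_I'[p]$. This is a reductive group with simply connected derived group, and the quotient map is the Frobenius on each root subgroup. If $L_I'[p]$ acts trivially on $O_I$, then $O_I$ is a spherical $\bar L_I$-variety. Its degrees are $d_{D,\alpha}/p$, because the induced map of projective lines has degree $p$.

Our inductions are on the least $n\geq0$ such that all finite $q_\alpha$ are smaller than $p^n$. We call $n$ the *height*. The inductive step takes $I=\{\alpha:q_\alpha>1\}$ and passes to $\bar L_I$ with $\bar q_\alpha=q_\alpha/p$. This lowers the height. Bars denote the resulting objects for $\bar L_I$.

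**Lemma 2.4.** *Let $p\ge5$, let $q:S\to p^{\mathbb N}\cup\{\infty\}$ be any function, and define $P$ and $K$ from it as above. Then $K$ is a $T$-stable subgroup of $P_u$, contained in the group generated by the $U_\alpha[q_\alpha]$, $\alpha\in S$. As a $T$-variety, $P_u/K$ is a vector space with origin $K/K$ and weights $q_\beta\beta$, for $U_\beta\subseteq P_u$.*

*Proof.* In height $0$ we have $P_u=1$. Otherwise $q_\beta=1$ for the roots of $R_I$, so $K$ is the preimage of $\bar K$ in $P_u\cap L_I$. Thus $K$ is a subgroup, and
$$P_u/K\cong R_I\times\bar P_u/\bar K\tag{3}$$
equivariantly for $R_IT$. This gives the last claim by induction.

The $e_\alpha$, $\alpha\in I$, generate $\operatorname{Lie}(U\cap L_I)$. So the group generated by the $U_\alpha[q_\alpha]$ contains $(U\cap L_I)[p]$. Its image in $\bar L_I$ contains $\bar K$ by induction. Hence it contains $K$. ∎

## 3. Colors detect the Frobenius kernel

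**Proposition 3.1.** *Let $p\ge5$. If $q_\alpha>1$ for all $\alpha\in S$, then $G'[p]$ acts trivially on $O$. If $O$ has no colors, then $G'$ acts trivially.*

*Proof.* Choose $x\in O^\circ$ fixed by $M$. By Lemma 2.1, $M$ contains the group $\mu=\prod_{\alpha\in S}\alpha^\vee(\mu_p)$.

*Semisimple rank one.* The space $\mathfrak m=\mathfrak g_x\cap\mathfrak{sl}_2$ is $G_x$-stable. It is non-zero because it contains $\operatorname{Lie}\mu$. The module $\mathfrak{sl}_2$ is simple and self-dual. So if $\mathfrak m\ne\mathfrak{sl}_2$, then $\mathfrak m$ or $\mathfrak m^\perp$ is a $G_x$-stable line, and we get an equivariant map $O\to\mathbb P(\mathfrak{sl}_2)$. By simplicity, the highest weight linear form pulls back to a non-zero eigensection, of weight $\alpha$. Lemma 2.1 gives $p\mid2$, which is false. Hence $\mathfrak{sl}_2\subseteq\mathfrak g_x$, and the normal subgroup $G'[p]$ acts trivially.

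*General case.* Let $N=U_x$, which is normalized by $\mu$. Fix $\alpha\in S$ and consider
$$\varphi:N\to U/R_{\{\alpha\}}=U_\alpha.$$
Its image is the $U_\alpha$-stabilizer of the image of $x$ in $O_{\{\alpha\}}$. By Lemma 2.2 and the rank one case, $\varphi$ is non-trivial.

We claim that $d\varphi\ne0$. Otherwise $\varphi$ kills $N[p]=N\cap G[p]$. Since $\mu\subseteq G[p]$, all commutators of $\mu$ with $N$ lie in $N[p]$. So the function $\varphi\in k[N]$ is $\mu$-invariant. But it has the non-trivial $\mu$-weight $-\alpha$. Hence $\varphi=0$, a contradiction.

Distinct positive roots have distinct restrictions to $\mu$. Indeed, if $\beta\ne\gamma$ and $\beta$ is at least as long as $\gamma$, then $\langle\beta-\gamma,\beta^\vee\rangle\in\{1,2,3\}$, which is prime to $p$. Therefore $\operatorname{Lie}N$ is a sum of root spaces. Since $d\varphi\ne0$, it contains $e_\alpha$. This holds for all $\alpha\in S$, so $\operatorname{Lie}N=\mathfrak u$.

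As $\mathfrak u$ is $B$-stable, it acts trivially on $Bx$, hence on $O$. The kernel of the action is normal in $G$. Its Lie algebra therefore contains all root vectors, hence $\operatorname{Lie}G'$. So the kernel contains $G'[p]$.

If there are no colors, we can untwist and repeat indefinitely. The kernel then contains every $G'[p^n]$, hence $G'$. ∎

## 4. Proof of Theorem A

Let $p\ge5$, and put $\Gamma_\alpha=G_\alpha[q_\alpha]$. Call a strictly convex cone $\mathcal C\subseteq\mathcal V$ *attractive* if it has full dimension and its interior contains the image of a regular antidominant cocharacter $\nu$.

**Proposition 4.1.** *If $\mathcal C$ is attractive, then $X_{\mathcal C}\to Z_{\mathcal C}$ has a $T$-equivariant section $\zeta$, fixed pointwise by all $\Gamma_\alpha$, such that*
$$P_u/K\times Z_{\mathcal C}\to X_{\mathcal C},\qquad(uK,c)\mapsto u\zeta(c)$$
*is an isomorphism.*

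The map is well defined by Lemma 2.4.

*Proof.* We use induction on the height. In height $0$ there are no colors, so $G'$ acts trivially and $X_{\mathcal C}=Z_{\mathcal C}$. Otherwise put
$$I=\{\alpha:q_\alpha>1\},\qquad R=R_I,\qquad W=X_{\mathcal C},\qquad A=k[W].$$

**Step 1: a grading.** Let $f\in A$ be a $T$-eigenvector of weight $\eta$. The $B$-module it generates contains some $f_\chi$, with $\chi\in\mathcal C^\vee$ and $\chi-\eta\in\mathbb NS$. Hence
$$\langle\nu,\eta\rangle\ge\langle\nu,\chi\rangle\ge0.$$
If $\langle\nu,\eta\rangle=0$, then $\eta=\chi=0$. The $\eta$-weight space of that module is $kf$, so $f$ is then constant. Thus $\nu$ defines a non-negative grading of $A$ with $A_0=k$.

The ideal $A_{>0}$ defines a $T$-fixed point $z$, which lies in every non-empty closed $T$-stable subset of $W$. So $z$ lies in the open $B$-orbit of the closed $G$-orbit, which is complete. It follows that the opposite Borel subgroup $B^-$ fixes $z$.

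**Step 2: the stabilizer $R_z$ is trivial.** The closure $\overline D\subset X(\mathcal C)$ of a color is a Cartier divisor. Indeed, linearization on the smooth locus shows that $\overline D$ is linearly equivalent to all its translates, and these have no common point.

Linearize $\mathcal O(\overline D)$. Its canonical section is a $B$-eigenvector, say of weight $\omega_D$, and does not vanish at $z$. So $G_z$ acts on the fibre at $z$ by a character extending $\omega_D$.

Suppose $e_\alpha\in\mathfrak g_z$ with $\alpha\in S$. The differential of this character kills $[e_\alpha,e_{-\alpha}]$. So $p$ divides $\langle\omega_D,\alpha^\vee\rangle=d_{D,\alpha}$ for every $D$, and $\alpha\in I$.

Now suppose $\mathfrak g_z\cap\mathfrak r\ne0$. This space is $T$-stable; choose $e_\beta$ in it with $\beta$ minimal in the root order. We have just seen that $\beta$ is not simple. Write $\beta=\gamma+\gamma'$ with positive roots $\gamma,\gamma'$. Bracketing with $e_{-\gamma}$ and $e_{-\gamma'}$ gives $e_{\gamma'},e_{\gamma}\in\mathfrak g_z$. One of these lies in $\mathfrak r$, contradicting minimality.

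So $R_z$ is finite étale. It is normalized, hence centralized, by $T$. Therefore $R_z=1$.

**Step 3: splitting off $R$.** Orbits of unipotent groups on affine varieties are closed. So $r\mapsto rz$ is a closed immersion $R\to W$. Lifting the root coordinates of $R$ to $T$-eigenvectors in $A$ gives a $T$-equivariant map $\psi:W\to R$ with $\psi(rz)=r$. Consider
$$\Psi:R\times W\to R\times W,\qquad(r,w)\mapsto(\psi(rw),w).$$
Then $\Psi^*$ is a graded $A$-linear endomorphism of $k[R]\otimes A$ which is the identity modulo $A_{>0}$. It is surjective by the graded Nakayama lemma. It is bijective because the graded pieces are finite-dimensional.

Hence the action map $R\times\psi^{-1}(1)\to W$ is an isomorphism. Its inverse is $w\mapsto(r^{-1},rw)$, where $(r,w)=\Psi^{-1}(1,w)$. Thus
$$\rho:W\to W_I:=\operatorname{Spec}A^R$$
is an $R$-torsor with a $T$-equivariant section.

Each $v\in\mathcal V$ restricts to an $L_I$-invariant valuation of $k(O_I)=k(O)^R$, with the same values on $\Xi(O_I)=\Xi$. By (2), $W_I$ is the chart of $O_I$ attached to $\mathcal C$, and this cone is still attractive.

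By Lemma 2.2 and Proposition 3.1, $L_I'[p]$ acts trivially on $O_I$. The inductive hypothesis for $\bar L_I$ gives a $T$-equivariant section $\zeta_I:Z_{\mathcal C}\to W_I$, fixed by $\Gamma_\alpha$ for $\alpha\in I$, which induces
$$\bar P_u/\bar K\times Z_{\mathcal C}\cong W_I.\tag{4}$$
Lift $\zeta_I$ to a $T$-equivariant map $\zeta:Z_{\mathcal C}\to W$.

**Step 4: correcting the lift.** For $\alpha\notin I$ the group $\Gamma_\alpha$ is trivial. For $\alpha\in I$ it is infinitesimal or contained in $P$. So it acts on $W$, compatibly with $\rho$. We modify $\zeta$ so that all these groups fix it.

Let $R=R^1\supseteq R^2\supseteq\cdots$ be the filtration by the sum of the coefficients of a root at $S\setminus I$. Each $V_j=R^j/R^{j+1}$ is a linear $L_I$-module with a basis of root vectors [ABS]. As a $G_\alpha$-module it is the sum of its $\alpha$-strings. These are simple modules $L(m)$ with $m\le3$.

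For $0\le m<p$, the group $H^1(\mathrm{SL}_2[p],L(m))$ vanishes unless $m=p-2$. In that case it is the Frobenius twist of $L(1)$ [AJ]. By inflation and restriction,
$$H^1(\Gamma_\alpha,V_j)=0\tag{5}$$
unless $p=q_\alpha=5$ and $m=3$ occurs. Call such a root $\alpha$ *exceptional*. It is the short simple root of a factor of type $\mathsf G_2$.

*If $\alpha$ is exceptional, then $\Gamma_\alpha$ fixes every $T$-equivariant lift $\zeta$.* Let $y$ be a $k$-point in the image of $\zeta$, and let $\epsilon=\pm\alpha$. Since $\rho$ is an $R$-torsor and $\Gamma_\alpha$ fixes $\rho(y)$, there is a unique $r\in\mathfrak r$ with $e=e_\epsilon+r\in\mathfrak g_y$. The group $\alpha^\vee(\mu_5)\subseteq M$ fixes $y$, so $r$ has the same weight as $e_\epsilon$ under this group. This forces $r=ce_\gamma$, where $c\in k$ and $\gamma$ is the root of $R$ with $\langle\gamma,\epsilon^\vee\rangle=-3$.

The roots $\epsilon,\gamma$ form a base of $\mathsf G_2$. If $c\ne0$, then $e$ acts on the $7$-dimensional module as a single Jordan block, so $e^{[5]}\ne0$. But $e^{[5]}\in\mathfrak g_y\cap\mathfrak r=0$. Hence $c=0$. So $e_{\pm\alpha}\in\mathfrak g_y$ for all $y$, which proves the assertion because $Z_{\mathcal C}$ is reduced.

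Now assume that the image of $\zeta$ in $W/R^j$ is fixed by all $\Gamma_\alpha$. This holds for $j=1$. The lifts of this map to $W/R^{j+1}$ form an affine space under $V_j\otimes k[Z_{\mathcal C}]$. The group $\Gamma_\alpha\rtimes T$ acts on this space, with $\Gamma_\alpha$ acting trivially on $Z_{\mathcal C}$.

By (5) and the linear reductivity of $T$, there is
$$w_\alpha\in(V_j\otimes k[Z_{\mathcal C}])^T$$
such that $w_\alpha\cdot\zeta$ is $\Gamma_\alpha$-fixed modulo $R^{j+1}$. For exceptional $\alpha$ we take $w_\alpha=0$.

The element $w_\alpha$ is a linear combination of terms $e_\gamma\otimes f_{-\gamma}$, with $\gamma\in\Xi$ a root. For $\alpha'\in I$, the integer $\langle\gamma,\alpha'^\vee\rangle\in[-3,3]$ is divisible by $p$ (Lemma 2.1). So $\gamma\perp I$. Terms for which $\gamma+\alpha$ is not a root are $G_\alpha$-invariant, and we delete them.

The remaining terms are $G_{\alpha'}$-invariant for every $\alpha'\in I\setminus\{\alpha\}$. Otherwise $\gamma+\alpha$ and $\gamma+\alpha'$ would both be roots. Orthogonal roots whose sum is a root have equal length, so
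$$(\gamma+\alpha,\gamma+\alpha')=|\gamma|^2+(\alpha,\alpha')\ge\tfrac12|\gamma|^2>0.$$
Then $\alpha-\alpha'$ would be a root, which is impossible.

Therefore $w=\sum_{\alpha\in I}w_\alpha$ works for all $\alpha$ at once. Using root coordinates, lift $w$ to a $T$-equivariant map $Z_{\mathcal C}\to R^j$, and multiply $\zeta$ by it. The new $\zeta$ is fixed modulo $R^{j+1}$. After finitely many steps, $\zeta$ is fixed by all $\Gamma_\alpha$.

**Step 5: conclusion.** By (3), the map $P_u/K\times Z_{\mathcal C}\to W$ is a morphism of $R$-torsors covering the isomorphism (4). So it is an isomorphism. ∎

*Proof of Theorem A.* We go one dimension up, a device taken from the proof of [K14, 6.2]. The $G\times\mathbb G_m$-variety $O\times\mathbb G_m$ has the same $q_\alpha$ as $O$, and valuation cone $\mathcal V\times\mathbb Q$. Let $\Pi$ be the convex hull of $0$ and a finite generating set of $\mathcal V$. It is a neighborhood of $0$ in $\mathcal V$. Hence the cone $\widetilde{\mathcal C}$ over $\Pi\times\{1\}$ is attractive.

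Apply Proposition 4.1 to $\widetilde{\mathcal C}$. The open torus orbit in the resulting section is $Tx\times\mathbb G_m$, for a point $x\in O^\circ$ fixed by all $\Gamma_\alpha$. So $K$ and $[L,L]$ fix $x$, and $P_u/K\times Tx\cong O^\circ$. With $\Lambda=k[P_u/K]$, this reads
$$k[O^\circ]=\bigoplus_{\chi\in\Xi}\Lambda f_\chi.$$
The elements of $\Lambda$ are regular on the chart of $\widetilde{\mathcal C}$, and $\widetilde{\mathcal C}$ projects onto $\mathcal V$. So every $v\in\mathcal V$ is non-negative on $\Lambda$.

Fix $v\in\mathcal V$ and $c\in\mathbb Q$. All elements of $\bigoplus_{v(\chi)=c}\Lambda f_\chi$ have value at least $c$. Those of value greater than $c$ form a $P_uT$-submodule. The only eigenvectors in the sum are the multiples of the $f_\chi$, which have value $c$. So this submodule is zero. It follows that
$$v\Big(\sum a_\chi f_\chi\Big)=\min\{v(\chi):a_\chi\ne0\}\qquad(a_\chi\in\Lambda).$$
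By (2), we get $k[X_{\mathcal C}]=\Lambda\otimes k[\Xi\cap\mathcal C^\vee]$ for *every* strictly convex cone $\mathcal C\subseteq\mathcal V$. These identifications glue over the fan of $X$, which proves the theorem. ∎

*Proof of Corollary B.* The orbit with cone $\mathcal C$ meets $X^\circ$ in the closed $B$-orbit of $X_{\mathcal C}$. This is the product of $P_u/K$ with the corresponding torus orbit in $Z$. So orbit closures meet $X^\circ$ in products of an affine space with a normal toric variety. The translates of $X^\circ$ cover $X$, and the first two claims follow from toric geometry.

For an arbitrary spherical variety $X$, intersect the cones of its colored fan with $\mathcal V$ and subdivide the result into a regular fan. The associated toroidal variety maps properly and birationally to $X$ [K91, 4.1, 4.2]. By Theorem A it is smooth with simple normal crossing boundary. ∎

## 5. Localization and rigidity

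*Proof of Theorem D(1).* We use Knop's result [K14, 6.5]. It states that the conclusion holds if $D$ is moved by some $\alpha\in S^{(a)}$ such that $\alpha$ and $\sigma$ span a two-dimensional face of $\mathbb Q_{\ge0}\Sigma$.

Regard $\Sigma$ as the vertex set of a polytope, a cross-section of this cone. From any vertex there is an edge path, along which $\delta_D$ increases, to the face where $\delta_D$ is maximal. The edge graph of that face is connected. So the vertices where $\delta_D>0$ span a connected subgraph.

This subgraph contains a root $\alpha\in S^{(a)}$ moving $D$, since any such $\alpha$ lies in $\Sigma$ and has $\delta_D(\alpha)=1/q_{D,\alpha}$ [K14, 2.3, 5.3]. Apply Knop's result successively along a path from $\alpha$ to $\sigma$ in the subgraph. ∎

From here to the end of §6, let $p\ge5$.

**Lemma 5.1.** *An equivariant map $O_1\to O_2$ of spherical homogeneous spaces with the same $\Xi$ and the same $q_\alpha$ is an isomorphism.*

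*Proof.* By Theorem A, both open $B$-orbits are isomorphic to $P_uT/KM$. A subgroup scheme is not properly contained in one of its conjugates, by noetherianity. So the map is an isomorphism on the open $B$-orbits, hence everywhere. ∎

*Proof of Theorem C.* We may assume $X=X(\mathcal C)$ with $\mathcal C=\mathcal C_Y$.

(1) By Theorem A,
$$Y^\circ\cong P_u/K\times\operatorname{Spec}k[\Xi\cap V].$$
So $\Xi(Y)=\Xi\cap V$. The parabolic of $Y$ is $P$, by equation (1). Theorem A applied to $Y$ shows that $K(Y)$ is conjugate to $K$ under $P_uT$. For $\alpha\notin S^{(p)}$, the number $q_\alpha$ is the order of the image of $K$ in $U/R_{\{\alpha\}}$. This order is invariant under such conjugation. Hence $q_\alpha(Y)=q_\alpha$.

(2) Fix $\alpha\in S^{(a)}\cap V$. Let $C\subseteq T$ be the subtorus annihilated by $V$. It is central in $L_{\{\alpha\}}$. Put $O'=O_{\{\alpha\},C}$, so that $\Xi(O')=\Xi\cap V$.

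Each $v\in\mathcal C$ restricts to an invariant valuation of $k(O')$ which vanishes on $\Xi(O')$, and is therefore trivial. By equation (2) and equivariance, the quotient map $P_\alpha x\to O'$ extends to a morphism
$$\pi:\Omega=P_\alpha X_{\mathcal C}\to O'.$$
Its restriction to $\Omega\cap Y$ induces an equivariant map $Y_{\{\alpha\}}\to O'$. By part 1 and Lemmas 2.2 and 5.1, this map is an isomorphism.

Lemma 2.2 now gives a bijection $D\mapsto E(D,\alpha)$ between the colors of $O$ and of $Y$ moved by $\alpha$. It restricts $\delta_D$ to $V$ and preserves $d_{D,\alpha}$.

Let $D'$ be the color of $O'$ corresponding to $D$. The divisor $\pi^{-1}(D')$ has no $P_\alpha$-stable component, so its support is $\overline D\cap\Omega$. Hence $E(D,\alpha)$ is the unique color of $Y$ that is moved by $\alpha$ and contained in $\overline D$.

Put $E=E(D,\alpha)$ and let $\alpha'\in S^{(a)}\cap V$.

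* If $\alpha'$ moves $E$, then it moves $D$. Otherwise $\overline D$ would contain $P_{\alpha'}E$, hence $Y$.
* If $\alpha'$ moves $D$, then $\delta_E(\alpha')=\delta_D(\alpha')>0$. So $\alpha'$ moves $E$, by Theorem D(1).

In either case $E=E(D,\alpha')$. The bijections for the various $\alpha$ therefore combine into the required bijection. ∎

*Proof of Theorem E.* Let $H_0$ be the common reduced subgroup, conjugated so that $BH_0$ is open. For a color $D$, let $\widetilde D\subset G$ be its pull-back from $G/H_0$. Its pull-back from $G/H_i$ is $m_i\widetilde D$ for a power $m_i$ of $p$, and
$$q_{D,\alpha}(G/H_i)=m_i\,q_{D,\alpha}(G/H_0).$$
So $m_1=m_2=:m_D$.

Let $H$ be the subgroup generated by $H_1$ and $H_2$. It lies in $G[p^n]H_0$ for large $n$, so its reduced subgroup is $H_0$. Acting on the right, $H_1$ and $H_2$ stabilize each divisor $m_D\widetilde D$ and fix each function $f_\chi\in k[BH_0]$, $\chi\in\Xi$. Hence so does $H$.

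Thus $\Xi(G/H)=\Xi$, and $m_D\widetilde D$ descends to $G/H$. The descended divisor is reduced, because its pull-back to $G/H_1$ is reduced. So $G/H$ has the same $q_{D,\alpha}$ as $G/H_i$. Lemma 5.1 gives $H_1=H=H_2$. ∎

## 6. Proof of Theorem D(2)

Apply Theorem C with $V=\mathbb Q\sigma$. The lattice is replaced by a sublattice and $Q_\sigma$ does not increase. So we may assume that $O$ has rank one and $\Sigma=\{\sigma\}$.

Next use Knop's localization at $\operatorname{supp}\sigma$ [K14, 4.6, 4.7, 4.9]. It produces a spherical variety for the corresponding Levi subgroup, with spherical root $\sigma$, lattice contained in $\Xi$, and the same $q_{D,\alpha}$ for $\alpha\in\operatorname{supp}\sigma$. So we may also assume $\operatorname{supp}\sigma=S$.

Let $r$ be the least positive integer with $r\sigma\in\Xi$. It is a power of $p$, and we must show $r\le Q_\sigma$.

**Case $|S|\ge2$.** Write $\Xi=\mathbb Z\gamma$ with $\gamma\in\mathbb Q_{>0}\sigma$, and let $X=X(\mathcal V)$. By Theorem A and Lemma 2.4, $X^\circ$ is an affine space with coordinates $x_\beta$ and $t$, which $T$ scales by $q_\beta\beta$ and $\gamma$. Let $\zeta(c)$ be the point with all $x_\beta=0$ and $t=c$.

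For $\alpha\in S$, expand the coordinates of $u_{-\alpha}(s)\zeta(c)$ as power series in $s$ and $c$. By $T$-equivariance, $s^nc^j$ can occur in the coordinate $t$ only if $j\gamma=\gamma+n\alpha$. Since $\gamma$ is not proportional to $\alpha$, this coordinate equals $c$.

If all the $x_\beta$-coordinates vanished for all $\alpha$, then $U^-$ would fix $\zeta(1)\in O$, and $\Sigma$ would be empty. So some monomial $s^nc^j$ occurs in some $x_\beta$. This gives
$$j\gamma=q_\beta\beta+n\alpha.$$
This weight is non-zero and lies in $\Xi\cap\mathbb ZS$. So it equals $m\sigma$ for a positive integer $m$ divisible by $r$.

Choose $\alpha'\in S\setminus\{\alpha\}$ at which $\beta$ has coefficient at most $4$. This is possible because larger coefficients occur only at two nodes of $\mathsf E_8$. Comparing coefficients at $\alpha'$ gives
$$r\le m\le4q_\beta<pq_\beta.$$
Hence $r\le q_\beta\le Q_\sigma$.

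**Case $S=\{\alpha\}$.** The connected center lies in $M$, so it acts trivially, and we may assume $G=\mathrm{SL}_2$. Since $\Sigma\ne\varnothing$, the group $H$ contains no maximal unipotent subgroup. By [K14, §2] it contains a maximal torus $T_0$, and $\delta_D(\alpha)=1/q_{D,\alpha}$ for each color.

So $\Delta=\sum_DQ_\sigma\delta_D(\sigma)D$ is an integral divisor. Its class in $\operatorname{Pic}O=\operatorname{Hom}(H,\mathbb G_m)$ is killed by $r$.

Let $U_0^\pm$ be the root subgroups for $T_0$. The product $(H\cap U_0^-)T_0(H\cap U_0^+)$ is open in $H$ [CGP, 2.1.8]. So $H$ is generated by $H_{\rm red}$ and unipotent subgroups. A character of $p$-power order is trivial on all of these. Hence $\Delta$ is principal.

A function with divisor $\Delta$ is a $B$-eigenfunction. Its weight lies in $\mathbb Q\alpha$ and has the same pairings with the $\delta_D$ as $Q_\sigma\sigma$. So $Q_\sigma\sigma\in\Xi$. ∎

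## 7. Proof of Theorem F

Let $G=\mathrm{SL}_2\times\mathrm{SL}_2$ if $p=2$, and $G=\mathrm{SL}_3$ if $p=3$. In both cases the simple roots and fundamental weights satisfy
$$\alpha_1-\alpha_2=p(\omega_1-\omega_2).$$
So $d\alpha_1=d\alpha_2$ on $\mathfrak t$. The element $e=e_{\alpha_1}+e_{\alpha_2}$ satisfies $e^{[p]}=0$. Therefore
$$\mathfrak h=\mathfrak b^-\oplus ke$$
is a $U^-$-stable restricted subalgebra. For $p=3$ it consists of the traceless matrices with $x_{13}=0$ and $x_{12}=x_{23}$.

Let $J\subseteq G[p]$ be the subgroup with Lie algebra $\mathfrak h$. Put $H=U^-J$ and $O=G/H$. This is spherical.

Define the functions $y_i=\omega_i^p$ on $T$. Let $\partial_i$ be the left-invariant vector field on $U$ given by $e_{\alpha_i}$. Let $a_1,a_2:U\to\mathbb G_a$ be the simple root coordinates, so that $\partial_ia_j=\delta_{ij}$.

Right $U^-$-invariant functions on $UTU^-$ are functions on $U\times T$. Those killed by $\mathfrak t$ form the ring $k[U][y_1^{\pm1},y_2^{\pm1}]$. Along $U\times T$, the element $e$ acts as $\alpha_1\partial_1+\alpha_2\partial_2$. This is a unit times
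$$\xi=y_1\partial_1+y_2\partial_2.$$
Since $\mathfrak h$ is $U^-$-stable, invariance can be checked along $U\times T$. So $k[O^\circ]$ is the kernel of $\xi$ on $k[U][y_1^{\pm1},y_2^{\pm1}]$. In particular $\Xi=p\mathbb Z\omega_1\oplus p\mathbb Z\omega_2$.

**Non-normality.** The valuations $\operatorname{ord}_{y_1}$ and $\operatorname{ord}_{y_2}$ are $G$-invariant. They belong to the boundary divisors of the embedding $G\times^{B^-}\mathbb A^2$ of $G/T[p]U^-$. Their restrictions to $k(O)$ span a regular cone $\mathcal C$. By equation (2),
$$A:=k[X_{\mathcal C}]=\{f\in k[U][y_1,y_2]:\xi f=0\}.$$
The $G$-stable prime divisor attached to $\operatorname{ord}_{y_1}$ meets this chart in $\operatorname{Spec}\bar A$, where $\bar A$ is the image of $A$ in $k[U][y_2]$ under $y_1\mapsto0$.

The ring $A$ contains $y_2$, $a_1^p$ and $y_2a_1-y_1a_2$. So $a_1=(y_2a_1)/y_2$ lies in the fraction field of $\bar A$ and is integral over $\bar A$.

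Suppose $a_1\in\bar A$. Then $\xi(a_1+y_1g)=0$ for some $g\in k[U][y_1,y_2]$, so $\xi g=-1$. This is impossible, because the image of $\xi$ lies in the ideal $(y_1,y_2)$. Hence the divisor is not normal.

**Failure of Theorem E.** The groups $H\subsetneq G[p]U^-$ have the same reduced subgroup and the same lattice. Each quotient has two colors $D_1,D_2$, with $D_i$ moved only by $\alpha_i$. Lemma 2.1, applied to $y_i$, shows that $d_{D_i,\alpha_i}$ divides $p$.

If this degree were $1$, the canonical section of $\mathcal O(D_i)$ would have weight $\omega_i$. Then $d\omega_i$ would extend to a character of $\mathfrak h$. This is impossible, since $[e,e_{-\alpha_i}]=[e_{\alpha_i},e_{-\alpha_i}]$ is not killed by $d\omega_i$. So all degrees equal $p$ for both groups. ∎

*Remark.* For $p=3$, the group $H$ contains $U^-$ but is not normalized by $T$, so its normalizer is not parabolic. This conflicts with the case $p=3$ of the main theorem of the preprint [MT], which asserts that such normalizers are parabolic for $p\ge3$. We do not use that result. For $p\ge5$ it is consistent with ours.

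## References

* [ABS] H. Azad, M. Barry, G. Seitz, *On the structure of parabolic subgroups*, Comm. Algebra 18 (1990).
* [AJ] H. H. Andersen, J. C. Jantzen, *Cohomology of induced representations for algebraic groups*, Math. Ann. 269 (1984).
* [BI] M. Brion, S. P. Inamdar, *Frobenius splitting of spherical varieties*, Proc. Sympos. Pure Math. 56 (1994).
* [BLV] M. Brion, D. Luna, Th. Vust, *Espaces homogènes sphériques*, Invent. Math. 84 (1986).
* [BP] M. Brion, F. Pauer, *Valuations des espaces homogènes sphériques*, Comment. Math. Helv. 62 (1987).
* [Br] M. Brion, *Linearization of algebraic group actions*, Handbook of Group Actions IV, 2018.
* [CGP] B. Conrad, O. Gabber, G. Prasad, *Pseudo-reductive groups*, 2nd ed., Cambridge, 2015.
* [DG] M. Demazure, P. Gabriel, *Groupes algébriques*, Masson, 1970.
* [DS] C. De Concini, T. A. Springer, *Compactification of symmetric varieties*, Transform. Groups 4 (1999).
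* [K91] F. Knop, *The Luna–Vust theory of spherical embeddings*, Proc. Hyderabad Conference on Algebraic Groups, 1991.
* [K93] F. Knop, *Über Bewertungen, welche unter einer reduktiven Gruppe invariant sind*, Math. Ann. 295 (1993).
* [K14] F. Knop, *Localization of spherical varieties*, Algebra Number Theory 8 (2014); numbering as in arXiv:1303.2561.
* [K14b] F. Knop, *Spherical roots of spherical varieties*, arXiv:1303.2466.
* [MT] M. Maccan, R. Terpereau, *Horospherical subgroups in positive characteristic*, arXiv:2509.15003.
* [Ri] A. Rittatore, *Reductive embeddings are Cohen–Macaulay*, Proc. Amer. Math. Soc. 131 (2003).
* [St] E. Strickland, *A vanishing theorem for group compactifications*, Math. Ann. 277 (1987).
* [Ta] R. Tange, *Embeddings of spherical homogeneous spaces in characteristic $p$*, Math. Z. 288 (2018).
* [We] Ch. Wenzel, *Classification of all parabolic subgroup-schemes of a reductive linear algebraic group over an algebraically closed field*, Trans. Amer. Math. Soc. 337 (1993).
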